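\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=.35em,topsep=.35em}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{C_b^\infty}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Positive scalar curvature and bounded geometry]
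{Positive Scalar Curvature and Bounded Geometry on Products of Noncompact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every product of three connected open manifolds carries a
complete metric with $\Sc\geq1$ whose sectional curvature and injectivity
radius are controlled by the dimension alone. The same is true of every open
$N$-manifold with a Morse exhaustion of index at most $N-3$. For $r$ factors,
positive scalar curvature can be replaced by any open convex invariant cone of
curvature operators that contains the cylinder $S^{r-1}\times\R^{N-r+1}$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Section~4.7]{Gro23}, Gromov asked whether a product of two open
manifolds always has a complete metric with $\Sc>0$, and whether a product of
three has one with $\inf\Sc>0$. Chen, Jin and Jovanovic \cite{CJJ26} recently
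settled both questions. The first answer is no, by a theorem of You and Zhang
\cite{YZ26}. The second is yes, and rests on a construction of Das. Call a
proper Morse function that is bounded below a \emph{Morse exhaustion}.

\begin{theorem}\label{thm:known}
Each of the following has a complete metric with $\Sc\geq1$.
\begin{enumerate}
\item A connected open $N$-manifold with a Morse exhaustion whose indices are
at most $N-3$ \textup{(}\cite[Theorem~1.2]{Das26} in the orientable case,
\cite[Theorem~4.1]{CJJ26} in general\textup{)}.
\item A product of three connected open manifolds
\textup{(}\cite[Theorem~1.3]{CJJ26}\textup{)}.
\end{enumerate}
\end{theorem}

These metrics are assembled from infinitely many compact pieces, each shrunk
by an uncontrolled factor. The construction gives no upper bound for the
curvature and no lower bound for the injectivity radius. The later existence
theorem of Wang and Zhu \cite{WZ26} does not assert such bounds either. This
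suggests the following problem.

\begin{problem}\label{prob:bounded}
\begin{enumerate}
\item Can the metrics in Theorem~\ref{thm:known} be chosen with bounded
geometry?
\item Can the bounds be made independent of the manifold?
\end{enumerate}
\end{problem}

Every open manifold has a complete metric of bounded geometry \cite{Gre78},
but combining this property with $\Sc\geq1$ is a real restriction. For
example, the infinite connected sum of the lens spaces $L(p,1)$, $p\geq2$, has
a complete metric with $\Sc\geq1$. By the classification of Bessi\`eres,
Besson and Maillot \cite{BBM11}, it has no such metric of bounded geometry.

We answer both parts of Problem~\ref{prob:bounded} affirmatively.

\begin{theorem}\label{thm:three-factors}
For every $N\geq3$ there is a constant $\Lambda_N$ with the following
property. If $X_1,X_2,X_3$ are connected open manifolds of total dimension
$N$, then $X_1\times X_2\times X_3$ has a complete metric $g$ with
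\begin{equation}\label{eq:bounds}
  \Sc_g\geq1,\qquad |\sec_g|\leq\Lambda_N,\qquad \inj_g\geq\Lambda_N^{-1},
\end{equation}
and every covariant derivative of the curvature tensor of $g$ is bounded.
The same holds for every open $N$-manifold with a Morse exhaustion whose
indices are at most $N-3$.
\end{theorem}

The curvature condition can be strengthened as well. Following Hoelzel
\cite{Hoe16}, let $C$ be an open convex $O(N)$-invariant cone of algebraic
curvature operators on $\R^N$. For $3\leq r\leq N$, we call $C$ an
\emph{$r$-cone} if it contains the curvature operator of
$S^{r-1}\times\R^{N-r+1}$. For instance, $\{\Sc>0\}$ is a $3$-cone.

\begin{theorem}\label{thm:cones}
For every $r$-cone $C$ there are a compact $O(N)$-invariant set $Q\subset C$
and a number $\iota>0$ with the following property. Every $N$-manifold with a
Morse exhaustion whose indices are at most $N-r$ has a complete metric of
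bounded geometry, with injectivity radius at least $\iota$, whose curvature
operator lies in $Q$ at every point. This applies to every $N$-dimensional
product of $r$ connected open manifolds.
\end{theorem}

The proof does not attach the handles of the exhaustion one after another,
since their number and complexity are unbounded. We instead find an open
subset $U\subset M$, diffeomorphic to $M$, that resembles a neighborhood of a
polyhedron of codimension $r$ with bounded local complexity. Precisely, $U$ is
a sublevel set of a \emph{bounded} function with bounded derivatives, whose
Hessian has $r$ uniformly positive eigenvalues wherever its gradient is small
on $U$. A graph over $U$ in $M\times\R$ can then be built from the empty set
in finitely many rounds of simultaneous surgeries. By compactness, each round
needs only finitely many local models. The argument does not give an explicit
value of $\Lambda_N$.

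Several ingredients have earlier sources. The index count on products is from
\cite{CJJ26}. Positive scalar curvature on boundaries of neighborhoods of
compact polyhedra goes back to Carr \cite{Car88}, and infinitely many
simultaneous surgeries in bounded geometry appear in Block--Weinberger
\cite{BW92}. Perturbing in finitely many families of disjoint balls is a
device of Donaldson \cite{Don96}. Lemma~\ref{lem:sorting} is a uniform version
of the rearrangement theorem \cite[\S4]{Mil65}, and the construction of $U$
was suggested by the pairing of cells in discrete Morse theory \cite{For98}.
The main new steps are Theorem~\ref{thm:bounded-surgery} and
Proposition~\ref{prop:thin}.

All manifolds are smooth and second countable, and have no boundary unless one
is mentioned. They may have infinitely many components, and bounds are always
uniform over the components. A connected manifold is \emph{open} if it is
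noncompact.

\section{Preliminaries}

\begin{proposition}[{\cite[Propositions~2.3 and~2.4]{CJJ26}}]\label{prop:product}
An $N$-dimensional product of $r$ connected open manifolds has a Morse
exhaustion whose indices are at most $N-r$.
\end{proposition}

\begin{proof}
Each factor has a strictly subharmonic Morse exhaustion
\cite[Corollary~2.1]{NR04}, and such a function has no critical point of top
index. The sum of these functions is proper and bounded below. Its Hessian at
a critical point is the direct sum of the Hessians of the summands, so it is
nondegenerate and has at least $r$ positive eigenvalues.
\end{proof}

\begin{definition}
A Riemannian manifold $Z$ has \emph{bounded geometry} if it is complete, its
injectivity radius is positive, and its curvature tensor is bounded together
with each covariant derivative. A tensor on $Z$ is \emph{of class $\Cb$} if it
and each of its covariant derivatives are bounded. A \emph{bounded metric} is
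a metric of class $\Cb$ that dominates a positive multiple of the given one. A
\emph{bounded isotopy} is the flow, over a compact time interval, of a
time-dependent vector field that is $\Cb$ in space and time. We use the same
name for its final map.

Let $u$ be a function with $du$ of class $\Cb$. A number $c$ is a
\emph{uniformly regular value} if $\inf(|u-c|+|du|)>0$. The function is
\emph{uniformly Morse} if, for some $\delta>0$, all eigenvalues of $\Hess u$
have absolute value at least $\delta$ wherever $|du|\leq\delta$.
\end{definition}

\begin{remark}\label{rem:facts}
We use the following standard facts about a manifold $Z$ of bounded geometry.
See \cite[Appendix~1]{Shu92} for (1) and \cite[Theorem~2.3]{Ham95} for (2).
The others follow from the inverse function theorem and Gronwall's inequality
in the charts of (1).
\begin{enumerate}
\item There are normal coordinate charts of a fixed small radius, which we
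rescale to be defined on the Euclidean ball $D_3$ of radius $3$, such that the
concentric balls $D_1$ cover $Z$. The charts fall into finitely many classes,
called \emph{colors}, and distinct charts of the same color are disjoint. A
tensor is $\Cb$ exactly when each of its coordinate derivatives is bounded
independently of the chart. There is a partition of unity $\chi_\alpha\geq0$,
with $\chi_\alpha$ supported in the ball $\overline D_2$ of the chart
$\alpha$, that satisfies such uniform bounds.

\item For any points $z_i\in Z$, a subsequence of $(Z,z_i)$ converges in the
pointed $C^\infty$ sense to a manifold of bounded geometry. Along a further
subsequence, any finitely many $\Cb$ tensors converge. Flows of $\Cb$ vector
fields then converge on bounded time intervals.

\item Bounded isotopies preserve the class $\Cb$. A uniformly regular level
set has bounded geometry in the metric induced by any bounded metric. The flow
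of $\nabla u/|du|^2$ gives it a collar of uniform width, in which the metric is
a bounded metric relative to the product metric.

\item The critical points of a uniformly Morse function $u$ are uniformly
separated. For each $\varepsilon>0$, the norm $|du|$ has a positive lower
bound outside their $\varepsilon$-neighborhood. Hence a gradient half-orbit on
which $u$ is bounded converges to a critical point. A limit of $u$ as in (2),
after subtracting constants, is uniformly Morse. Each of its critical points
is a limit of critical points of $u$ with the same index.

\item Let $\Sigma\times[t_0,t_1]$ be a collar as in (3), so that
$\nabla u=|du|^2\partial_t$. Let $\psi$ be a bounded isotopy of $\Sigma$,
generated by a field $v_t$ that vanishes for $t$ near $t_0$ and $t_1$. Replace
$\nabla u$ on the collar by $\xi=|du|^2(\partial_t+v_t)$. Then $\xi$ is $\Cb$,
\[
  \xi u=|du|^2,\qquad |\xi|\leq\mathrm{const}\cdot|du|,
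\]
and the orbit through $(x,t_0)$ arrives at $(\psi(x),t_1)$. We call this
\emph{inserting $\psi$ in the collar}.
\end{enumerate}
Throughout this section, $\zeta$ is a fixed function with compact support in
$D_3$ that equals $1$ on $D_2$.
\end{remark}

\begin{lemma}\label{lem:morse}
Every manifold of bounded geometry has a uniformly Morse function of class
$\Cb$.
\end{lemma}

\begin{proof}
Start with $u=0$ and treat the colors in turn. Suppose that
$|du|+|\det\Hess u|\geq\sigma>0$ on the balls $\overline D_1$ of the colors
already treated. In each chart $\alpha$ of the next color, add
$\zeta(x)\langle a_\alpha,x\rangle$ to $u$, where $|a_\alpha|\leq\eta$. For
small $\eta>0$, the old bound survives with $\sigma/2$ in place of $\sigma$.

The coordinate expressions of $u$ have compact closure in $C^\infty(D_3)$. For
each $v$ in this closure, Sard's theorem gives $a$ with $|a|\leq\eta$ such that
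$v+\langle a,x\rangle$ has no degenerate critical point in $\overline D_1$. The
same $a$ works, with a uniform margin, on a neighborhood of $v$. Finitely many
such neighborhoods cover the closure, so the $a_\alpha$ can be chosen with a
common margin. Coordinate and covariant Hessians differ by $O(|du|)$, so this
gives a bound of the required form for the new color. After the last color,
$u$ is uniformly Morse.
\end{proof}

Next we need a uniform form of general position.

\begin{definition}
Let $(A_T)_{T>0}$ be a decreasing family of subsets of a manifold $\Sigma$ of
bounded geometry. It has \emph{limit dimension at most $a$} if, for all
$y_i\in\Sigma$ and $T_i\to\infty$, there is a subsequence along which
$(\Sigma,y_i)$ converges and the following holds. In the limit manifold, the
accumulation points of all sequences $x_i\in A_{T_i}$ lie in a countable union
of submanifolds of dimension at most $a$. For $a<0$ this means that there are
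no such points.
\end{definition}

By Remark~\ref{rem:facts}(2), this property is invariant under bounded
isotopies.

\begin{lemma}\label{lem:separation}
Suppose that $(A_T)$ and $(B_T)$ have limit dimensions at most $a$ and $b$,
with $a+b<\dim\Sigma$. Then there are a bounded isotopy $\psi$ and $T>0$ such
that $\dist(\psi(A_T),B_T)>0$.
\end{lemma}

\begin{proof}
Put $E_T(x)=\dist(x,A_T)+\dist(x,B_T)$, a quantity that is nondecreasing in
$T$. Suppose that $E_T\geq\sigma>0$ on the balls $\overline D_1$ of the colors
already treated. For a vector $v$, let $\tau_v$ be the time-one map of the
field $\zeta v$ on $D_3$. Choose $\eta>0$ so small that, for $|v|\leq\eta$, the
map $\tau_v$ is translation by $v$ on $D_{3/2}$ and moves points of $\Sigma$
by at most $\sigma/2$ in every chart. We also take $\eta<1/4$.

We claim that for some $j$, each chart $\alpha$ of the next color admits
$v_\alpha$ with $|v_\alpha|\leq\eta$ such that no point of $\overline D_1$ is
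within $1/j$ of both $\tau_{v_\alpha}(A_j)$ and $B_j$. Otherwise there are
charts $\alpha_j$ in which this fails for every $v$. Pass to a subsequence as
in the definition of limit dimension, and let $A_\infty,B_\infty\subset D_3$ be
the sets of accumulation points. Then every $v$ with $|v|\leq\eta$ lies in
\[
  \{y-x: x\in A_\infty,\ y\in B_\infty\}.
\]
This set is contained in countably many smooth images of manifolds of
dimension at most $a+b$. It therefore has measure zero, a contradiction.

The maps $\tau_{v_\alpha}$ together form a bounded isotopy. Apply it to the
family $(A_T)$, and replace $T$ by $\max(T,j)$. Then $E_T$ has a positive lower
bound on the balls of the new color, and is at least $\sigma/2$ on the old
ones. After the last color, $\inf E_T>0$.
\end{proof}

\begin{lemma}\label{lem:sorting}
Let $Y^m$ have bounded geometry and let $l$ be an integer. There is a uniformly
Morse function $f$ of class $\Cb$ with $f<-2$ at all critical points of index
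at most $l$, and $f>2$ at all other critical points.
\end{lemma}

\begin{proof}
Call the two kinds of critical points \emph{low} and \emph{high}. Take $f$ from
Lemma~\ref{lem:morse}. Add to it small multiples of bump functions of a fixed
shape, each equal to $1$ near one critical point. By
Remark~\ref{rem:facts}(4), this creates no critical points and leaves $f$
uniformly Morse. For small $\eta>0$, we can thus arrange that the low critical
values lie in $2\eta\Z$ and the high ones in $\eta+2\eta\Z$. Since $f$ is
bounded, it now has finitely many critical values, each of one kind.

Suppose that $a<b$ are consecutive critical values, with $a$ high and $b$ low.
We show how to interchange them. Choose $a'<a<c<c'<b<b'$ so that $[a',b']$
contains no other critical value. Identify $f^{-1}([c,c'])$ with a collar
$\Sigma\times[c,c']$. Let $A_T$ consist of the points of $\Sigma\times\{c\}$
whose downward gradient orbit stays in $\{f\geq a'\}$ for time $T$. Let $B_T$
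consist of the points of $\Sigma\times\{c'\}$ whose upward orbit stays in
$\{f\leq b'\}$ for time $T$.

In a pointed limit of $(Y,f)$, an accumulation point of the sets $A_{T_i}$ has
a downward orbit that stays above $a'$ forever. It therefore lies on the
ascending manifold of a critical point of index at least $l+1$. There are
countably many critical points, so $(A_T)$ has limit dimension at most
$m-l-2$. Likewise, $(B_T)$ has limit dimension at most $l-1$.
Lemma~\ref{lem:separation} gives $\psi$ and $T$. Insert $\psi$ in the collar,
and call the resulting field $\xi$.

Choose a $\Cb$ function $\mu\colon\Sigma\times\{c'\}\to[0,1]$ that equals $1$
on $\psi(A_T)$ and $0$ on $B_T$. Extend it to $f^{-1}([a',b'])$ as a function
constant on the orbits of $\xi$. On orbits that miss the collar, put $\mu=1$
below the collar and $\mu=0$ above it. A point below the collar that does not
reach it within time $T$ has $\mu=1$, and a point above the collar that is not
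reached from it within time $T$ has $\mu=0$. Elsewhere, $\mu$ is obtained by
flowing for a bounded time to a uniformly transverse hypersurface. Thus $\mu$
is $\Cb$. Moreover, $\mu=1$ on balls of a fixed radius about the high points of
the slab, and $\mu=0$ on such balls about the low points.

Let $G_0,G_1$ be increasing diffeomorphisms of $[a',b']$ that equal the
identity near the endpoints, with $G_1(x)=x+b-a$ near $a$ and $G_0(x)=x-b+a$
near $b$. On the slab, replace $f$ by
\[
  \tilde f=(1-\mu)\,G_0(f)+\mu\,G_1(f).
\]
Since $\xi\mu=0$, we have $|d\tilde f|\geq\mathrm{const}\cdot|df|$ with a
positive constant. On balls of a fixed radius about the critical points,
$\tilde f-f$ is constant. So $\tilde f$ is uniformly Morse, with the same
critical points and indices as $f$, and the values $a$ and $b$ have been
interchanged.

After finitely many interchanges, every low value is below every high value.
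Composing with an increasing affine function finishes the proof.
\end{proof}

\section{Surgery with uniform bounds}

Fix an $r$-cone $C$ in dimension $N$. A metric \emph{satisfies $C$} if its
curvature operator lies in $C$ in every orthonormal frame. It satisfies $C$
\emph{uniformly} if all these operators lie in one compact subset of $C$.

We use the following surgery theorem. For scalar curvature it is due to
Gromov--Lawson \cite{GL80} and Schoen--Yau \cite{SY79}.

\begin{theorem}[{\cite[Theorems~A and~2.1, Proposition~2.2]{Hoe16}}]
\label{thm:surgery}
The round sphere $S^N$ satisfies $C$. If $(Y^N,h)$ satisfies $C$, and $Y'$ is
obtained from $Y$ by surgery on a sphere of codimension at least $r$, then $Y'$
has a metric satisfying $C$ that agrees with $h$ outside an arbitrarily small
neighborhood of that sphere.
\end{theorem}

The construction takes place near the sphere, so $h$ need not be complete. We
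first put the theorem in a form that is stable under perturbation.

\begin{lemma}\label{lem:local}
Let $u,\chi$ be smooth functions and $G$ a metric on $D_3\subset\R^{N+1}$, and
let $t>0$. Assume that
\begin{enumerate}
\item $\chi$ is nonnegative and has compact support;
\item $0$ is a regular value of $u$ and of $u-t\chi$, and the metric induced by
$G$ on $\{u=0\}$ satisfies $C$;
\item for $0\leq s\leq t$, the Hessian of $u-s\chi$ has at least $r$ positive
eigenvalues at each critical point on its zero set.
\end{enumerate}
Then there is a compactly supported symmetric $2$-tensor $q$ such that $G+q$ is
a metric, and the metric it induces on $\{u=t\chi\}$ satisfies $C$.
\end{lemma}

\begin{proof}
Since $\chi\geq0$, its differential vanishes wherever $\chi$ does. Hence
\[
  \mathcal W=\{(x,s)\in D_3\times[0,t]: u(x)=s\chi(x)\}
\]
is a smooth cobordism of dimension $N+1$ from $\{u=0\}$ to $\{u=t\chi\}$. It is
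a product outside a compact set. A point $(x,s)\in\mathcal W$ is critical for
the height function $s$ exactly when $du-s\,d\chi=0$ at $x$. By (2), the
critical set is a compact subset of the interior, and $\chi>0$ on it. Near a
critical point, $\mathcal W$ is the graph of $u/\chi$, so the Hessian of the
height at that point is $\chi^{-1}\Hess(u-s\chi)$.

By (3), a $C^2$-small perturbation near the critical set turns the height into
a Morse function with distinct critical values and indices at most $N+1-r$. A
critical point of index $0$ adds a sphere to the level set. One of index
$\lambda\geq1$ performs a surgery of codimension $N+1-\lambda\geq r$. Use a
gradient-like field equal to $\partial_s$ outside a compact set, and apply
Theorem~\ref{thm:surgery} finitely many times. This gives a metric $h$ on
$\{u=t\chi\}$ that satisfies $C$ and is induced by $G$ outside a compact set
$K$.

Near $K$, choose an ambient metric $G_1$ that induces $h$. Let $0\leq\varphi\leq1$
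be a cutoff with compact support in the domain of $G_1$ and equal to $1$ on
$K$. Then $q=\varphi\,(G_1-G)$ has the required properties.
\end{proof}

\begin{theorem}[Bounded surgery theorem]\label{thm:bounded-surgery}
Let $Z^{N+1}$ have bounded geometry, and let $c$ be a uniformly regular value
of a function $\Phi$ of class $\Cb$. Suppose there is $\delta>0$ such that
$\Hess\Phi$ has at least $r$ eigenvalues $\geq\delta$ at every point where
$\Phi\leq c+\delta$ and $|d\Phi|\leq\delta$. Then $\Phi^{-1}(c)$ has a metric of
bounded geometry that satisfies $C$ uniformly.
\end{theorem}

\begin{proof}
Let $u$ be a $\Cb$ function and $G$ a bounded metric on $Z$. Call $(u,G)$
\emph{admissible} if $0$ is a uniformly regular value of $u$ and the metric
induced by $G$ on $\{u=0\}$ satisfies $C$ uniformly. Fix
$c_0<\min(c,\inf\Phi)$. Then $\Phi-c_0$ and the given metric form an admissible
pair, with empty zero set.

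Let $n$ be a large integer and put $\tau=(c-c_0)/n$. We run $n$ times through
the list of colors. At the step belonging to a given color, we replace $u$ by
\begin{equation}\label{eq:step}
  u-\sum_{\alpha}t_\alpha\chi_\alpha,\qquad |t_\alpha-\tau|<\tau/n,
\end{equation}
where $\alpha$ ranges over the charts of that color. The numbers $t_\alpha$
will be chosen below.

Whatever these choices are, after $p$ complete runs and possibly part of the
next one we have
\[
  u=\Phi-(c_0+p\tau)-\sum_\alpha e_\alpha\chi_\alpha,\qquad
  |e_\alpha|\leq2\tau,
\]
where the sum is now over all charts. Thus, for $0\leq s\leq2\tau$, each
function $w=u-s\chi_\alpha$ is $O(\tau)$-close in $C^2$ to $\Phi-b$ for some
$b\leq c$. The implied constant depends only on the partition of unity. For
large $n$, it follows that
\begin{equation}\label{eq:hessian}
  |w|+|dw|\leq\delta/2\quad\Longrightarrow\quad
  \Hess w\text{ has at least $r$ eigenvalues }\geq\delta/2.
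\end{equation}
Also, the final function $u$ is $O(\tau)$-close in $C^2$ to $\Phi-c$. For large
$n$, zero is then a uniformly regular value along the whole segment between
these two functions. Their zero sets are therefore related by the flow of a
bounded time-dependent vector field. Fix such an $n$. By
Remark~\ref{rem:facts}(3), it remains to show that each step \eqref{eq:step}
can be made to preserve admissibility, after a change of $G$.

Let $(u,G)$ be the admissible pair at the start of a step. The coordinate
expressions of the triples $(u,G,\chi_\alpha)$, in the charts of the current
color, have compact closure $\mathcal K$ in $C^\infty(D_3)$. Take any
$(u',G',\chi')\in\mathcal K$. Since admissibility consists of uniform
conditions, $0$ is a regular value of $u'$, and the metric $G'$ induces a
metric satisfying $C$ on $\{u'=0\}$. By Sard's theorem, $u'/\chi'$ has a
regular value $t$ on $\{\chi'>0\}$ with $|t-\tau|<\tau/n$. Then $0$ is a regular
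value of $u'-t\chi'$, because $d\chi'=0$ on $\{\chi'=0\}$. Passing to the limit
in \eqref{eq:hessian} gives hypothesis (3) of Lemma~\ref{lem:local}. That lemma
supplies a tensor $q$.

Let $K\subset D_3$ be a closed ball containing $\overline D_2\cup\supp q$ in its
interior. Keep $t$ and $q$ fixed, and let $(u'',G'',\chi'')$ vary in a small
neighborhood of $(u',G',\chi')$ in $\mathcal K$. The following statements hold
on $K$, uniformly over this neighborhood:
\begin{itemize}[leftmargin=*]
\item $G''+q$ is bounded below by a positive definite form;
\item $|u''-t\chi''|+|d(u''-t\chi'')|$ has a positive lower bound;
\item the curvature induced by $G''+q$ on $\{u''=t\chi''\}$ lies in a compact
subset of $C$.
\end{itemize}
For the last statement, note that $C$ is open and $K$ is compact. By the Gauss
equation, the curvature of a regular level set depends continuously on the
$2$-jets of the function and of the metric.

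Finitely many such neighborhoods cover $\mathcal K$. Assign to each chart
$\alpha$ of the current color the pair $(t_\alpha,q_\alpha)$ of a neighborhood
that contains its triple. These charts are disjoint, and the pairs come from a
finite list. Hence
\[
  \Bigl(u-\sum_\alpha t_\alpha\chi_\alpha,\ G+\sum_\alpha q_\alpha\Bigr)
\]
is admissible: the three statements apply inside the balls $K$, and nothing
has changed outside them.
\end{proof}

\section{An open Morse--surgery theorem with bounded geometry}

In this section, $M^N$ has a Morse exhaustion $\rho_0$ whose indices are at
most $k=N-r$. We first adapt a background metric to the exhaustion, without
regard to the sign of its curvature.

\begin{lemma}\label{lem:adapted}
There are a metric of bounded geometry on $M$ and a Morse exhaustion $\rho$
such that $d\rho$ is $\Cb$, the function $\rho$ is uniformly Morse, its indices
are at most $k$, and its critical values lie in $5+10\Z$.
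\end{lemma}

\begin{proof}
Choose regular values $a_0<\inf\rho_0<a_1<a_2<\cdots$ tending to infinity, with
at most one critical value between consecutive terms. Put
$M_j=\rho_0^{-1}([a_j,a_{j+1}])$. Choose a metric $g_0$ that is Euclidean in a
Morse chart at each critical point, and equals $d\rho_0^2+h_j$ near the level
$a_j$. Let $\varphi\geq0$ equal $1$ near the critical points and $0$ near these
levels. For $A\geq1$, consider on $M_j$
\[
  g_A=\bigl(A^2|d\rho_0|_{g_0}^2+A\varphi\bigr)g_0,\qquad \rho_A=A\rho_0.
\]

Multiply the Morse coordinates at a critical point of index $\lambda$ by
$\sqrt A$. On a neighborhood in $M_j$ that is independent of $A$, we then have
\[
  g_A=(1+4|x|^2)\,|dx|^2,\qquad
  \rho_A=\mathrm{const}-x_1^2-\dots-x_\lambda^2+x_{\lambda+1}^2+\dots+x_N^2.
\]
This model on $\R^N$ depends only on $\lambda$. In terms of $\sigma=|x|^2$, the
metric is asymptotic to the cone $d\sigma^2+4\sigma^2g_{S^{N-1}}$, the
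quadratic form is homogeneous of degree one, and the norm of its differential
tends to $1$. So the model has bounded geometry, and its function is uniformly
Morse with $\Cb$ differential.

Outside any fixed neighborhood of the critical points, $A^{-2}g_A$ converges
smoothly to $|d\rho_0|_{g_0}^2g_0$ as $A\to\infty$. On this region, the
curvature of $g_A$ and the Hessian of $\rho_A$ tend to $0$ with all their
derivatives, the injectivity radius tends to infinity, and $|d\rho_A|\to1$.
Near the level $a_j$ we have $g_A=d\rho_A^2+A^2h_j$, and injectivity radii are
understood after attaching product ends.

We may therefore choose $A=A_j$ so that on $M_j$ the injectivity radius, the
uniform Morse constant, and the derivatives of order at most $j$ of the
curvature and of $d\rho_A$ obey bounds that depend only on $N$ and the order.

For $j\geq1$, insert between $M_{j-1}$ and $M_j$ a collar with metric
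$ds^2+e^{2b(s)}h_j$. Here $b$ passes monotonically from $\log A_{j-1}$ to
$\log A_j$ and is constant near the ends. On every sufficiently long collar,
$b$ can vary so slowly that bounds of the same kind hold up to order $j-1$.
Define $\rho$ to be $\rho_{A_j}$ plus a constant on $M_j$, and $s$ plus a
constant on each collar. The first constant and the collar lengths can be
chosen to place all critical values in $5+10\Z$.

The resulting manifold is diffeomorphic to $M$. It is complete because $\rho$
is proper and Lipschitz. For each order of derivative, the uniform bounds hold
outside finitely many compact pieces, so the geometry is bounded.
\end{proof}

The next proposition replaces the exhaustion by a bounded function.

\begin{proposition}\label{prop:thin}
There are a metric of bounded geometry on $M$, a function $F>-1/4$ of class
$\Cb$, and $\delta>0$ with the following properties.
\begin{enumerate}
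\item At each point where $|dF|\leq\delta$, either $F>3/4$, or $F<1/4$ and
$\Hess F$ has at least $r$ eigenvalues $\geq\delta$.
\item The open set $U=\{F<1/2\}$ is diffeomorphic to $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the metric and the function $\rho$ from Lemma~\ref{lem:adapted}. The
hypersurface $Y=\rho^{-1}(10\Z)$ has bounded geometry. The flow of
$\nabla\rho/|d\rho|^2$ gives it a collar $Y\times[-4,4]$, whose coordinate $t$
equals $\rho$ modulo $10$. The remaining region
\[
  W=\rho^{-1}\bigl([4,6]+10\Z\bigr)
\]
contains all critical points of $\rho$. Its lower boundary is $Y\times\{4\}$ and
its upper boundary is $Y\times\{-4\}$.

Apply Lemma~\ref{lem:sorting} to $Y$ with $l=k-1$. Regard the resulting function
$f$ also as a function on the collar, independent of $t$. Let $\phi_T$ be the
upward gradient flow of $f$ on $Y$.

\smallskip
\noindent\emph{Step 1: general position across $W$.}
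Put $A_T=\phi_T(\{f\geq-1\})$. Call $y\in Y$ \emph{$T$-good} if the orbit of
$\nabla\rho$ starting at $(y,4)$ crosses $W$ within time $T$ and arrives at a
point $(y',-4)$ with $f(\phi_T(y'))>1$. Let $B_T$ be the set of points that are
not $T$-good. Both families are decreasing in $T$.

In a pointed limit, an accumulation point of the sets $A_{T_i}$ has a downward
$f$-orbit contained in $\{f\geq-1\}$. This orbit converges to a critical point
of index at least $k$. Hence $(A_T)$ has limit dimension at most $N-1-k$.

Now let $y$ be an accumulation point of the sets $B_{T_i}$ in a pointed limit
of $M$, taken together with $\rho$ and $f$. If the orbit of $(y,4)$ never
crosses the limit of $W$, it converges to a critical point of $\rho$ of index
at most $k$. Then $y$ lies on a descending sphere of dimension at most $k-1$.
If the orbit does cross, arriving at $(y',-4)$, then the approximating orbits
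cross in bounded time. So $f\leq1$ on the entire upward $f$-orbit of $y'$, and
$y'$ lies on the descending manifold of a critical point of $f$ of index at
most $k-1$. The map $y\mapsto y'$ is a local diffeomorphism where it is
defined. Hence $(B_T)$ has limit dimension at most $k-1$.

Since $(N-1-k)+(k-1)<N-1$, Lemma~\ref{lem:separation} gives a bounded isotopy
$\psi$ and a number $T$ such that every point of $\psi(A_T)$ is $T$-good. Modify
$\nabla\rho$ by inserting $\psi\circ\phi_T$ in $Y\times[2,3]$ and $\phi_T$ in
$Y\times[-4,-3]$. The resulting field $\xi$ satisfies $\xi\rho=|d\rho|^2$. Put
$P=\rho^{-1}([2,7]+10\Z)$. By construction, there is $T_1>0$ such that
\begin{equation}\label{eq:crossing}
\begin{gathered}
  \text{every orbit of $\xi$ starting in $\{f\geq-1\}\times\{2\}$ crosses $P$}\\
  \text{within time $T_1$ and arrives in $\{f>1\}\times\{-3\}$.}
\end{gathered}
\end{equation}

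\smallskip
\noindent\emph{Step 2: a bounded function that is nondecreasing along $\xi$.}
Let $\theta\colon\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on
$(-\infty,-1]$ and to $1$ on $[1,\infty)$. We define
$\beta\colon M\to[0,1]$ in three pieces.

On $Y\times[-2,2]$, put $\beta=\theta(f)$.

On $P$, let $\beta$ be constant along the orbits of $\xi$, and zero on the
orbits that do not start on $Y\times\{2\}$. By \eqref{eq:crossing}, $\beta$
vanishes on the relatively open set of points that are not reached from
$Y\times\{2\}$ within time $T_1$. On the points reached within time $T_1+1$, it
is the composition of $\theta(f)$ with a projection whose derivatives are
uniformly bounded. Thus $\beta$ is $\Cb$ on $P$. It vanishes on balls of a fixed
radius about the critical points of $\rho$, since these are zeros of the $\Cb$
field $\xi$.

Let $\beta_-$ be the function obtained in this way on $Y\times\{-3\}$. By
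\eqref{eq:crossing}, it vanishes outside $\{f>1\}$, so $\beta_-\leq\theta(f)$.
On $Y\times[-3,-2]$, put
\[
  \beta=(1-\lambda(t))\,\beta_-+\lambda(t)\,\theta(f),
\]
where $\lambda$ is nondecreasing, equal to $0$ near $-3$ and to $1$ near $-2$.

The three pieces form a $\Cb$ function on $M$ with $\xi\beta\geq0$.

\smallskip
\noindent\emph{Step 3: the function $F$.}
Let $0\leq\kappa(t)\leq1$ be supported in $(-2,2)$ and equal to $1$ on $[-1,1]$.
Extend $\kappa(t)f$ by zero outside the collar. Put
$S=1+\sup|\kappa'|\sup|f|$, and choose a smooth function $w\colon\R\to\R$ of
period $10$ with $w'=S$ on $[1,9]$. Define
\[
  F=\beta+\varepsilon\bigl(w(\rho)+\kappa(t)f\bigr),
\]
where $\varepsilon>0$ is so small that $|F-\beta|<1/4$. Then $F$ is $\Cb$ and
$F>-1/4$.

On $\rho^{-1}([1,9]+10\Z)$ we have
\begin{equation}\label{eq:monotone}
  \xi F=\xi\beta+\varepsilon(S+\kappa'f)\,|d\rho|^2\geq\varepsilon|d\rho|^2.
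\end{equation}
So $|dF|$ dominates a positive multiple of $|d\rho|$ there, and it can be small
only close to a critical point of $\rho$. At such points $\beta=0$, so $F<1/4$
and $F=\varepsilon S\rho+\mathrm{const}$. Its Hessian has at least $N-k=r$
eigenvalues with a uniform positive lower bound.

On the remaining region $Y\times[-1,1]$ we have
\[
  F=\theta(f)+\varepsilon f+\varepsilon w(t),\qquad
  dF|_{TY}=(\theta'(f)+\varepsilon)\,df.
\]
Here $|dF|$ can be small only if the $Y$-coordinate is close to a critical
point of $f$. If that point has index at least $k$, then $\theta(f)=1$ nearby,
and $F>3/4$. Otherwise $\theta(f)=0$ nearby, $F<1/4$, and
\[
  \Hess F|_{TY}=\varepsilon\Hess^Yf+O(|dF|).
\]
When $|dF|$ is small enough, this form is uniformly positive on a subspace of
dimension $(N-1)-(k-1)=r$. By the min--max principle, (1) holds for small
$\delta$.

\smallskip
\noindent\emph{Step 4: the diffeomorphism type of $U$.}
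For a large constant $L$, consider the bounded, hence complete, vector field
\[
  \xi'=\xi+L\,\kappa(t)\,\nabla^Yf.
\]
It satisfies $\xi'\rho=|d\rho|^2$. We claim that $\xi'F>0$ on
$\partial U=\{F=1/2\}$, which is a regular level set by (1). The added term
contributes
\[
  L\kappa\,\bigl(\theta'(f)+\varepsilon\kappa\bigr)|df|^2\geq0
\]
to $\xi'F$. Outside $Y\times[-1,1]$, the claim follows from
\eqref{eq:monotone}, because the critical points of $\rho$ lie in $U$. On
$\partial U\cap(Y\times[-1,1])$ we have $1/4<\theta(f)<3/4$, so $|f|<1$ and
$|df|$ has a positive lower bound. Since $\xi F$ is bounded, the claim holds
there for large $L$.

Thus an orbit of $\xi'$ meets $\partial U$ at most once, and leaves $U$
transversally when it does. Every backward orbit stays in a compact sublevel
set of $\rho$ and accumulates at a critical point, so it enters $U$. The flow
therefore identifies $\partial U\times\R$ with an open subset of $M$, in such a
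way that $M\setminus U=\partial U\times[0,\infty)$.

Choose a diffeomorphism $(-\infty,0)\to\R$ that is the identity on
$(-\infty,-1]$, and apply it to the second coordinate. The set
$\partial U\times[-1,0]$ is closed in $M$, because $\partial U$ is closed and
the flow is complete. So this map extends by the identity to a diffeomorphism
$U\to M$.
\end{proof}

\begin{theorem}\label{thm:open-morse}
Let $C$ be an $r$-cone, and let $M^N$, not necessarily connected, have a Morse
exhaustion whose indices are at most $N-r$. Then $M$ has a metric of bounded
geometry that satisfies $C$ uniformly.
\end{theorem}

\begin{proof}
Take $F$, $U$ and $\delta$ from Proposition~\ref{prop:thin}. On the Riemannian
product $Z=M\times\R$, put
\[
  \Phi(x,y)=F(x)+\omega(y),\qquad \omega(y)=1-\tanh y.
\]
This function is $\Cb$. Since $\omega$ is a diffeomorphism onto $(0,2)$ and
$F>-1/4$, the level set $\Phi^{-1}(1/2)$ is a graph over $U$. It is therefore
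diffeomorphic to $M$.

Decrease $\delta$ so that $\delta\leq1/8$, and so that $|\omega'|\leq\delta$
forces $\omega<1/8$ or $\omega>15/8$. Consider a point where
$|d\Phi|\leq\delta$. If $F>3/4$ or $\omega>15/8$, then $\Phi>3/4$. Otherwise
$\Phi<3/8$, and $\Hess\Phi$ has at least $r$ eigenvalues $\geq\delta$. Hence
$1/2$ is a uniformly regular value, and Theorem~\ref{thm:bounded-surgery}
applies with $c=1/2$.
\end{proof}

\section{The three-factor theorem}

Uniformity over all manifolds now follows because
Theorem~\ref{thm:open-morse} allows infinitely many components.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Choose compact $O(N)$-invariant sets $Q_1\subset Q_2\subset\cdots$ in $C$ whose
interiors cover $C$. Suppose that, for every $i$, the conclusion with $Q=Q_i$
and $\iota=1/i$ fails for some manifold $M_i$. Let $\rho_i\geq0$ be a Morse
exhaustion of $M_i$ with indices at most $N-r$. The functions $\rho_i+i$
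together form a Morse exhaustion of $\bigsqcup_iM_i$.

Theorem~\ref{thm:open-morse} gives this disjoint union a metric of bounded
geometry that satisfies $C$ uniformly. For large $i$, its curvature lies in
$Q_i$ and its injectivity radius is at least $1/i$. Restricting it to $M_i$
gives a contradiction. The statement about products follows from
Proposition~\ref{prop:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three-factors}]
Apply Theorem~\ref{thm:cones} to the $3$-cone $\{\Sc>0\}$. On the compact set
$Q$, the scalar curvature has a positive minimum and the sectional curvatures
are bounded. Both $Q$ and $\iota$ depend only on $N$. One rescaling, also
depending only on $N$, gives \eqref{eq:bounds}.
\end{proof}

Other cones give stronger curvature conditions. Recall that the
\emph{$p$-curvature} of a $p$-plane is $\sum_{i\neq j}\sec(e_i,e_j)$, where the
$e_i$ form an orthonormal basis of its orthogonal complement. For $p=0$ it is
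the scalar curvature.

\begin{corollary}
Let $M^N$ be a product of $r\geq3$ connected open manifolds, and let
$\varepsilon>0$. Then $M$ has a complete metric of bounded geometry whose
$(r-3)$-curvatures are at least $1$ and whose curvature operator is at least
$-\varepsilon\,\Sc$ at every point. The bounds on its sectional curvature and
injectivity radius depend only on $N$ and $\varepsilon$.
\end{corollary}

\begin{proof}
Consider the curvature operators $R$ with positive $(r-3)$-curvature and
$R+\varepsilon\,\Sc(R)\,\mathrm{Id}>0$. They form an open convex invariant
cone. The curvature operator of $S^{r-1}\times\R^{N-r+1}$ is nonnegative and
nonzero. Its $(r-3)$-curvature is positive, because every subspace of
codimension $r-3$ meets the tangent space of $S^{r-1}$ in dimension at least
two. So this is an $r$-cone. Apply Theorem~\ref{thm:cones} and rescale.
\end{proof}

\subsection{The two-factor case}

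Two factors suffice when one of them contributes an extra positive direction.

\begin{corollary}\label{cor:two}
Suppose that $X_1^{n_1}$ has a Morse exhaustion with indices at most $n_1-2$.
Then, for every connected open manifold $X_2$, the product $X_1\times X_2$ has
a complete metric of bounded geometry satisfying \eqref{eq:bounds}, where $N$
is its dimension.
\end{corollary}

\begin{proof}
Add to the given exhaustion one of $X_2$ with no critical point of top index.
The indices of the sum are at most $N-3$, so
Theorem~\ref{thm:three-factors} applies.
\end{proof}

\begin{example}
A Stein manifold of complex dimension $d$ has a Morse exhaustion with indices
at most $d$ \cite[\S7]{Mil63}. If $d\geq2$, it can serve as $X_1$ in
Corollary~\ref{cor:two}. If $d\geq3$, it carries a complete metric satisfying
\eqref{eq:bounds} by itself.
\end{example}

The hypothesis on $X_1$ cannot be omitted in any pair of dimensions. The
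product of $\mathbb T^{n_1-1}\times\R$ and $\mathbb T^{n_2-1}\times\R$ is
$\mathbb T^{N-2}\times\R^2$, which has no complete metric of uniformly positive
scalar curvature \cite{GL83}. Thus neither the number of factors nor the index
bound in Theorem~\ref{thm:three-factors} can be relaxed.

\end{document}
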